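\documentclass[11pt]{amsart}

\swapnumbers

\usepackage{amssymb,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage[matrix,arrow,cmtip]{xy}

\title{Modular isogeny complexes and the Hecke relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\charac}{char}

\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\fq}{\mathfrak{q}}
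\newcommand{\et}{\mathrm{et}}
\newcommand{\dfn}{\textbf}

\begin{document}

\begin{abstract}
We give a short proof of Rezk's theorem on the cohomology of the
modular isogeny complex of an elliptic curve.  The theorem is deduced
from a short exact sequence which lifts the recursion for Hecke
operators.  Exactness of this sequence amounts to the invertibility of
a determinant, so it can be checked in codimension one, where there
are no supersingular curves.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $n_r=1+p+\cdots+p^r$ be the number of
subgroups of order $p^r$ in $(\Q_p/\Z_p)^2$.  If $r\geq2$, such a
subgroup $L$ is of one of two kinds.  Either it is cyclic, and has a
single subgroup of index $p$; or it is the preimage $p^{-1}G$ of a
unique subgroup $G$ of order $p^{r-2}$, and its subgroups of index $p$
are the $p+1$ groups which contain $G$ with index $p$.  Counting the
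pairs $H\subset L$ of index $p$ in two ways, we find
\begin{equation}\label{eq:count}
(p+1)\,n_{r-1}=n_r+p\,n_{r-2}.
\end{equation}
This is the count behind the recursion for the Hecke operators
$T(p^r)$ \cite[VII.5]{serre}.  It also tells us something about
functions: a function of the pair $H\subset L$ depends only on $L$
exactly when, for every $G$, its value at $H\subset p^{-1}G$ is
independent of $H$.

We will show that this statement about functions remains true for the
schemes of subgroups of any elliptic curve, in any characteristic.
The main theorem of \cite{rezk-modular} follows from it by a brief
induction.

\subsection{Subgroup schemes and their moduli}
\label{subsec:facts}

Let $E$ be an elliptic curve over $S=\Spec A$.  By a \dfn{subgroup} we
mean a closed subgroup scheme which is finite and locally free over
the base.  We start from the same foundational facts as
\cite{rezk-modular}.
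\begin{enumerate}
\item[(a)] The map $[m]\colon E\ra E$ is finite and locally free of
  degree $m^2$ \cite[2.3.1]{katz-mazur}, and it kills every subgroup
  of rank $m$ (Deligne; see \cite[\S1]{tate-oort}).
\item[(b)] The quotient $E/G$ by a subgroup is an elliptic curve.
  Taking preimages identifies its subgroups of rank $m$ with the
  subgroups of $E$ of rank $m\cdot\rank G$ which contain $G$.
\item[(c)] The functor sending an $S$-scheme $T$ to the set of
  subgroups of $E_T$ of rank $p^r$ is represented by a finite locally
  free $S$-scheme $X_r$ of rank $n_r$ \cite[6.5.1 and
  \S6.8]{katz-mazur}.
\end{enumerate}
We write $p^{-1}G$ for the preimage of a subgroup $G$ under $[p]$.  It
is a subgroup of rank $p^2\cdot\rank G$, and $p^{-1}G/G=(E/G)[p]$.

\subsection{Schemes of chains}

For $r_1,\dots,r_q\geq0$, let $X_{r_1,\dots,r_q}(E/S)$ classify chains
of subgroups $G_1\subset\cdots\subset G_q$ in which $G_i$ has rank
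$p^{r_1+\cdots+r_i}$.  Let $E_a/X_a$ be the quotient of $E_{X_a}$ by
its universal subgroup of rank $p^a$.  By (b), dividing a chain by its
first term gives an identification
\begin{equation}\label{eq:tail}
X_{a,r_2,\dots,r_q}(E/S)=X_{r_2,\dots,r_q}(E_a/X_a).
\end{equation}
Hence, by (c) and induction on $q$, we have
$X_{r_1,\dots,r_q}=\Spec A_{r_1,\dots,r_q}$ for an $A$-algebra
$A_{r_1,\dots,r_q}$ which is locally free of rank
$n_{r_1}\cdots n_{r_q}$, and whose formation commutes with base
change.  This is the ring $\cS_{p^{r_1},\dots,p^{r_q}}(E/S)$ of
\cite{rezk-modular}.  Note that $A_0=A$ and $A_{0,1}=A_1$.

For $1\leq i<q$, deleting $G_i$ from a chain induces a map of
$A$-algebras
\[
u_i\colon A_{r_1,\dots,r_i+r_{i+1},\dots,r_q}\ra A_{r_1,\dots,r_q}.
\]
Deleting the larger group from a chain of length two induces
$s\colon A_a\ra A_{a,1}$, and we put
\[
Q_a=\Cok[s\colon A_a\ra A_{a,1}].
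\]
The $A_a$-algebra $A_{a,1}$ is locally free of rank $p+1$, and its
unit, being non-zero in every fiber, is locally part of a basis.  So
$Q_a$ is locally free of rank $p$ over $A_a$, and of rank $p\,n_a$
over $A$.

\subsection{The complex and the theorem}

The \dfn{modular $p^r$-isogeny complex} $\cK^\bullet_{p^r}(E/S)$ is
$A$ in degree $0$ when $r=0$.  When $r\geq1$, its terms and coboundary
are
\[
\cK^q_{p^r}=\prod_{\substack{r_1+\cdots+r_q=r\\ r_i\geq1}}
A_{r_1,\dots,r_q},
\qquad
(\delta f)_{r_1,\dots,r_q}=\sum_{i=1}^{q-1}(-1)^i
u_i(f_{r_1,\dots,r_i+r_{i+1},\dots,r_q}).
\]

\begin{thm}[Rezk]\label{main-thm}
For every prime $p$ and every elliptic curve $E$ over $S=\Spec A$, the
complexes $\cK^\bullet_{p^r}=\cK^\bullet_{p^r}(E/S)$ have the
following properties.
\begin{enumerate}
\item The cohomology of $\cK^\bullet_{p^r}$ vanishes outside degree
  $r$.
\item The $A$-module $H^r\cK^\bullet_{p^r}$ is locally free of finite
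  rank.
\item This module is zero for $r\geq3$.
\item Naturally in $E/S$, we have
\[
H^0\cK^\bullet_1=A,\qquad H^1\cK^\bullet_p=A_1,\qquad
H^2\cK^\bullet_{p^2}\approx\Cok[s\colon A\ra A_1].
\]
\end{enumerate}
\end{thm}

\subsection{The Hecke sequence}

Let $r\geq2$, and let $G\subset H$ be subgroups of ranks $p^{r-2}$ and
$p^{r-1}$.  Since $p$ kills $H/G$, we have $H\subset p^{-1}G$.  Thus
there is a morphism
\[
V\colon X_{r-2,1}\ra X_{r-1,1},\qquad
(G\subset H)\mapsto(H\subset p^{-1}G).
\]
Let $v\colon A_{r-1,1}\ra Q_{r-2}$ be pullback along $V$, followed by
the projection $A_{r-2,1}\ra Q_{r-2}$.

\begin{prop}\label{prop:hecke}
For every $E/S$ and every $r\geq2$, the sequence of $A$-modules
\[
0\ra A_r\xra{u_1}A_{r-1,1}\xra{v}Q_{r-2}\ra0
\]
is exact.
\end{prop}

We prove this in \S\ref{sec:exactness}, using a lemma about curves
over fields from \S\ref{sec:fields}.  First we deduce the theorem.

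\subsection{The proof of the theorem}
\label{subsec:deduction}

\begin{proof}[Proof of \eqref{main-thm} using \eqref{prop:hecke}]
For $r=0$ and $r=1$ the complex has a single term, $A$ or $A_1$, in
degree $r$.  For $r=2$ it is $-u_1\colon A_2\ra A_{1,1}$ in degrees
$1$ and $2$.  So \eqref{prop:hecke} says that $H^1=0$, and that the
natural map $v$ identifies $H^2$ with $Q_0=\Cok[s\colon A\ra A_1]$,
which is locally free of rank $p$.

It remains to show that $\cK^\bullet_{p^r}$ is acyclic for $r\geq3$.
We use induction on $r$, for all curves at once.  Let
$\cF_a\subset\cK^\bullet_{p^r}$ consist of the factors
$A_{r_1,\dots,r_q}$ with $r_1\leq a$.  The coboundary splits one entry
of an index into two, which cannot increase the first entry, so
$0=\cF_0\subset\cF_1\subset\cdots$ are subcomplexes.  If $f\in\cF_a$,
then the term $i=1$ of $(\delta f)_{a,r_2,\dots,r_q}$ is zero.  In the
remaining terms, $u_i$ corresponds under \eqref{eq:tail} to the map
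$u_{i-1}$ for $E_a/X_a$.  Therefore
\[
\cF_a/\cF_{a-1}\approx\cK^{\bullet-1}_{p^{r-a}}(E_a/X_a)
\qquad(1\leq a<r),
\]
with the sign of the coboundary reversed.  By induction this is
acyclic when $a\leq r-3$.  Hence $\cF_{r-3}$ is acyclic; for $r=3$ it
is zero, and no inductive hypothesis is needed.

Only four indices have $r_1\geq r-2$, so the quotient
$\cK^\bullet_{p^r}/\cF_{r-3}$ is
\begin{equation}\label{eq:quotient}
A_r\xra{(-u_1,-u_1)}A_{r-1,1}\times A_{r-2,2}
\xra{(-u_1,u_2)}A_{r-2,1,1}.
\end{equation}
Consider the diagram
\[\xymatrix{
0\ar[r] & {A_r}\ar[r]^-{u_1}\ar[d]_{u_1}
& {A_{r-1,1}}\ar[r]^-{v}\ar[d]^{u_1}
& {Q_{r-2}}\ar[r]\ar@{=}[d] & 0
\\
0\ar[r] & {A_{r-2,2}}\ar[r]_-{u_2}
& {A_{r-2,1,1}}\ar[r]_-{v'}
& {Q_{r-2}}\ar[r] & 0
}\]
Both rows are exact: the upper one is \eqref{prop:hecke} for $E/S$,
and the lower one is \eqref{prop:hecke} for $E_{r-2}/X_{r-2}$ with $2$
in place of $r$, rewritten using \eqref{eq:tail}.  The left square
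commutes, as both composites come from keeping only the last group of
a chain.  Since $(E/G)[p]=p^{-1}G/G$, the map $v'$ comes from
\[
(G\subset H)\mapsto(G\subset H\subset p^{-1}G).
\]
Deleting $G$ from this chain gives $V(G\subset H)$, so the right
square commutes too.

Thus the left square, viewed as a map from its upper row to its lower
row, is a quasi-isomorphism of two-term complexes.  Up to shift and
signs, \eqref{eq:quotient} is its mapping cone, and so is acyclic.
Hence $\cK^\bullet_{p^r}$ is acyclic.
\end{proof}

\subsection{Relation to earlier work}

The proof in \cite{rezk-modular} reduces to algebraically closed
fields, where there are three cases.  Characteristic different from
$p$ is handled with order complexes of subgroups.  The supersingular
case, which takes up most of that paper, uses explicit equations for
isogenies between deformations, a presentation and a monomial basis
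for the dual algebra, and the PBW argument of \cite{priddy}.  The
ordinary case is deduced from the supersingular one by openness.  Here
the supersingular case is a consequence of the other two, which are
settled together in \eqref{lemma:section}.  Beyond the facts of
\S\ref{subsec:facts}, all we need to know about supersingular curves
is that the generic curve of characteristic $p$ is not one of them.

Several ingredients are borrowed.  The map $V$ for $r=2$, and the idea
of comparing ranks, appear in Rezk's deduction of (4) from (1) and
(2); he credits Kuhn with the observation that led to (4).  Rezk also
shows that $u_1\colon A_r\ra A_{1,r-1}$ is split injective for
deformations of supersingular curves in characteristic $p$, by
computing with his equations.  In the language of Koszul algebras,
\eqref{prop:hecke} expresses the exactness of a (dual) Koszul complex,
and \S\ref{subsec:deduction} writes out one case of the classical
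comparison of Koszul and bar complexes \cite{priddy}.  Testing a map
of vector bundles in codimension one is a standard device.  What we
believe to be new is its use to prove \eqref{prop:hecke} directly.

The theorem was motivated by algebraic topology.  As explained in
\cite{rezk-modular}, it gives the height $2$ case of a conjecture of
Ando, Hopkins and Strickland, that the ring of power operations of a
Morava $E$-theory is Koszul.  That conjecture is proved at all heights
in \cite{rezk-koszul}, by topological methods.  The calculations of
\cite{rezk-modular} also yield an explicit presentation of the height
$2$ ring modulo $p$.  This is not part of \eqref{main-thm}, and our
argument does not produce it.

\section{Subgroups of index $p$, away from supersingular curves}
\label{sec:fields}

Let $E$ be an elliptic curve over an algebraically closed field $k$.
We recall the following from \cite[III.6.4 and V.3.1]{silverman}.  If
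$\charac k\neq p$, then $E[p^i](k)$ has order $p^{2i}$.  If
$\charac k=p$, then either $E$ is \dfn{ordinary}, meaning that
$E[p^i](k)$ has order $p^i$ for all $i$, or $E$ is supersingular, in
which case $j(E)\in\F_{p^2}$.  As $E[p^i]$ has rank $p^{2i}$, its
identity component $E[p^i]^0$ is trivial when $\charac k\neq p$, and
has rank $p^i$ in the ordinary case.

\begin{lemma}\label{lemma:section}
Suppose that $\charac k\neq p$, or that $\charac k=p$ and $E$ is
ordinary.  Then for $r\geq1$ the forgetful map $X_{r-1,1}\ra X_r$ has
a section.  In particular, $u_1\colon A_r\ra A_{r-1,1}$ is injective.
\end{lemma}
\begin{proof}
The finite $k$-scheme $X_r$ is a disjoint union of spectra of artinian
local $k$-algebras $R$ with residue field $k$.  So it suffices to show
that, over such an $R$, every subgroup $L\subset E_R$ of rank $p^r$
contains a subgroup of rank $p^{r-1}$.  Applied to the universal
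subgroup, this gives a section on each component.

We have the connected--\'etale sequence
$0\ra L^0\ra L\ra L^{\et}\ra0$ of finite flat group schemes over $R$
\cite[3.7]{tate}.  Since $k$ is algebraically closed, $L^{\et}$ is a
constant abelian $p$-group.  If it is non-trivial, take the preimage
in $L$ of a subgroup of index $p$.

Otherwise $L$ is connected.  Being killed by $p^r$, it is then a
closed subscheme of $(E[p^r]^0)_R$.  Comparing ranks, we see that we
are in the ordinary case and that $L=(E[p^r]^0)_R$.  This contains the
subgroup $(E[p^{r-1}]^0)_R$, of rank $p^{r-1}$.
\end{proof}

\section{The proof of exactness over an arbitrary base}
\label{sec:exactness}

\begin{proof}[Proof of \eqref{prop:hecke}]
The composite of $V$ with the forgetful map $X_{r-1,1}\ra X_r$ sends
$G\subset H$ to $p^{-1}G$, and so factors through the projection
$X_{r-2,1}\ra X_{r-2}$.  Hence $vu_1=0$.

Since $[p]$ is faithfully flat, $p^{-1}G$ determines $G$, over any
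base.  Thus $V$ is a monomorphism.  It is finite, being a map between
finite $S$-schemes, and a finite monomorphism is a closed immersion
\cite[18.12.6]{ega}.  Hence $v$ is surjective.

As $Q_{r-2}$ is projective, $v$ splits.  So $P=\Ker v$ is finite and
locally free, its formation commutes with base change, and by
\eqref{eq:count}
\[
\rank P=(p+1)\,n_{r-1}-p\,n_{r-2}=n_r=\rank A_r.
\]
We must show that the map $u\colon A_r\ra P$ given by $u_1$ is an
isomorphism.  This assertion is local on $S$ and is preserved by base
change.  Every elliptic curve has a Weierstrass equation locally on
its base \cite[\S2.2]{katz-mazur}, so we may assume that $E$ is the
universal Weierstrass curve, over the noetherian domain
\[
A=\Z[a_1,a_2,a_3,a_4,a_6][\Delta^{-1}].
\]

Suppose that $u$ is not an isomorphism.  Then on some affine open set
where $A_r$ and $P$ are free, $\det u$ is not a unit.  By Krull's
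principal ideal theorem, it vanishes at a prime $\fq$ of $A$ of height
at most one.  Let $k$ be an algebraic closure of the residue field of
$\fq$.  Then $u\otimes k$ has a non-zero kernel, and therefore so does
$u_1\otimes k\colon A_r\otimes_Ak\ra A_{r-1,1}\otimes_Ak$.

If $p\notin\fq$, then $\charac k\neq p$.  If $p\in\fq$, then $\fq=pA$,
because $pA$ is a non-zero prime ideal, and so $A/pA$ embeds in $k$.
The function $j\in A/pA$ takes every value in $\overline{\F}_p$, so
$j(E_k)\notin\F_{p^2}$, and $E_k$ is ordinary.  In either case
\eqref{lemma:section} says that $u_1\otimes k$ is injective, which is
a contradiction.
\end{proof}

\end{document}
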